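# Greedy Is Optimal among Stable Algorithms for Random Maximum Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unless P = NP, no efficient algorithm for maximum coverage improves on the worst-case guarantee of greedy. We prove an unconditional average-case counterpart. Consider $n$ independent, uniformly random subsets of an $m$-element universe, with arbitrary prescribed sizes, and a budget $k\ll m$. No stable algorithm covers more, in expectation, than $1+o(1)$ times what greedy covers. Stable algorithms include polynomials of degree $o(k)$ and, on sparse instances, all local algorithms and greedy itself.

The optimum can be better by a constant factor: on some random instances it covers almost everything, while every stable algorithm covers less than $95\%$. For the left-regular and Erdős–Rényi models with large degrees, we give formulas for the values of both greedy and the optimum. In the balanced case, with sets of size $d$ and $k=\alpha m/d$, the approximation ratio of greedy is $1-(c(\alpha)+o(1))\sqrt{\log d/d}$ for an explicit $c(\alpha)>0$, and no stable algorithm improves this constant.

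## 1 Introduction

An instance of maximum coverage is a bipartite graph with $n$ left nodes and $m$ right nodes, together with a budget $k$. The task is to choose $k$ left nodes with as many neighbors as possible. The worst case is settled: greedy achieves $1-1/e$ [NWF78], and doing better is NP-hard [Fei98].

Balkanski, Chatzitheodorou and Sentenac [BCS26] studied the average case, where each left node picks $d$ random neighbors. For $n=m$ they showed that the expected ratio of greedy always exceeds $1-1/e$ by a small constant, is $1-O(d^{-1/8})$ for large $d$, and can be as low as $0.94$ for $d=2$. They left open the Erdős–Rényi model and the analysis of greedy beyond its first phase.

So greedy is not always near-optimal on random instances. NP-hardness does not tell us whether this is a weakness of greedy or a property of the instances.

> *Can any efficient algorithm beat greedy on random instances of maximum coverage?*

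As is usual for random optimization problems, we study this question for algorithms that are stable under small perturbations of the input.

**Definition 1.** Let $\mathcal B$ be a random bipartite graph whose left nodes have independent neighborhoods. Obtain $\mathcal B^\delta$ by resampling each neighborhood independently with probability $\delta$. An algorithm $A$ with random seed $\omega$, which outputs at most $k$ left nodes, is *$C$-stable* if for some $\delta\in[C/k,1/C]$,
$$\mathbb E\,|A(\mathcal B,\omega)\,\triangle\, A(\mathcal B^\delta,\omega)|\le k/C .$$
A sequence of algorithms is *stable* if it is $C$-stable for some $C\to\infty$.

Running time is unrestricted, and the algorithm may know the distribution. Lemma 1 shows that the class contains the examples listed in the abstract.

**Our results.** The first result holds for every degree sequence. The degrees may be unequal and unbounded, and $n$ may be arbitrarily large compared with $m$.

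**Theorem 1.** *For every $\varepsilon>0$ there is $C$ with the following property. Let $n,m$ and $d_1,\dots,d_n$ be arbitrary, let each left node $i$ independently pick $d_i$ neighbors uniformly at random, and let $k\le m/C$. Then every $C$-stable algorithm $A$ satisfies*
$$\mathbb E\,|N(A)|\le(1+\varepsilon)\,\mathbb E\,|N(\mathcal G_k)|,$$
*where $\mathcal G_k$ is the greedy solution.*

The condition $k\le m/C$ cannot be dropped. For $d=2$, local algorithms find near-maximum matchings [NO08], so they beat greedy on the example of [BCS26].

The second result computes the values. We consider two models:

- in the *regular* model, every left node has degree $d$;
- in the *Erdős–Rényi* (ER) model, each edge is present independently with probability $d/m$.

In the *sparse limit* we fix $d,b,\alpha$ and let $m\to\infty$, with
$$n=\lfloor bm/d\rfloor,\qquad k=\lfloor \alpha m/d\rfloor,\qquad \beta:=\frac{\log b}{d}.$$
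Thus $b$ is the average right degree, and $b=d$ is the balanced case. For $x\ge u$ put
$$H(x\|u)=\begin{cases}x\log\frac xu+(1-x)\log\frac{1-x}{1-u}&\text{(regular, with }x\le1),\\[2pt] x\log\frac xu-x+u&\text{(ER)},\end{cases}$$
and let $g_\beta(u)=\max\{x\ge u:H(x\|u)\le\beta\}$, with $g_\beta(0)=0$. Let $\bar u(t)$ solve $\bar u'=-g_\beta(\bar u)$ with $\bar u(0)=1$, staying at $0$ if it reaches $0$. Define
$$\mathsf G_\beta(\alpha)=1-\bar u(\alpha),\qquad 
\mathsf O_\beta(\alpha)=\sup\{1-\pi_0:\ \mathrm{KL}(\pi\,\|\,\mathrm{Poi}(\alpha))\le\alpha\beta\}.$$
Here $\pi$ ranges over distributions on $\{0,1,2,\dots\}$, and in the regular model it must have mean $\alpha$.

**Theorem 2.** *For all $\alpha,\bar\beta,\varepsilon>0$ there is $b_0$ such that, if $b\ge b_0$ and $\beta\le\bar\beta$, each of the following holds with high probability in the sparse limit of either model.*

1. *The fraction covered by an optimal solution is within $\varepsilon\sqrt\beta$ of $\mathsf O_\beta(\alpha)$.*
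2. *The fraction covered by greedy is within $\varepsilon\sqrt\beta$ of $\mathsf G_\beta(\alpha)$.*
3. *The fraction covered by any given stable algorithm is at most $\mathsf G_\beta(\alpha)+\varepsilon\sqrt\beta$.*

For constant $\beta$ this gives a constant-factor gap.

**Corollary 1.** *Let $\varepsilon>0$, and take the regular model with $\alpha=1$, $b=e^d$ and $d$ a large constant. With high probability the optimum covers at least $(1-\varepsilon)m$ nodes, while any given stable algorithm covers fewer than $0.95m$.*

For $\beta\to0$ it gives the exact size of the loss in the two balanced models considered in [BCS26].

**Corollary 2.** *Let $n=m$ and fix $\alpha>0$. Put $\xi(t)=e^t-1-t$ in the regular model and $\xi(t)=e^t-1$ in the ER model. With high probability as $m\to\infty$, the approximation ratio of greedy is*
$$1-(c(\alpha)+o_d(1))\sqrt{\frac{\log d}{d}},\qquad c(\alpha)=\frac{\sqrt2}{e^\alpha-1}\Big(\sqrt{\alpha\,\xi(\alpha)}-\int_0^\alpha\!\sqrt{\xi'(t)}\,dt\Big)>0 .$$
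*No stable algorithm achieves a smaller constant than $c(\alpha)$.*

**Our techniques.** Call a solution *$a$-irredundant* if each member has at least $a$ neighbors that no other member covers. The proof has two parts.

First, we run greedy backwards on the output of the given algorithm, deleting its least useful members first. This produces an $a$-irredundant subsolution for every level $a$, and randomized thresholds keep these subsolutions stable. If the algorithm beats greedy, then some $a$-irredundant subsolution covers more than greedy has covered when its marginal gain falls below roughly $a$.

Second, no stable algorithm can find such a subsolution. As the graph is slowly resampled, the algorithm would have to keep adding new members, each with an unusually large marginal gain. A first moment bound shows that there are too few of them.

**Open questions.** Stability bounds do not exclude all polynomial-time algorithms [LS24], and it would be valuable to derive Corollary 1 from a standard complexity assumption. We prove that greedy itself is stable only on sparse instances; elsewhere Theorem 1 is purely an impossibility result. The best stable algorithm for small fixed $d\ge3$ is also unknown.

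**Paper organization.** Section 2 fixes notation. Section 3 proves Theorem 1, and Section 4 proves Theorem 2 and its corollaries. Appendix A verifies that the examples are stable.

### 1.1 Related Work

The closest work is [BCS26]. Takabe, Maehara and Hukushima [TMH17] compare greedy, linear programming and belief propagation on random biregular graphs, using methods from statistical physics. Arpino, Dmitriev and Grometto [ADG23] analyze greedy for random hitting set up to constant factors. Sensitivity lower bounds for submodular maximization and maximum coverage are known on worst-case instances [MY20, YZ26].

Lower bounds for stable algorithms on random instances begin with the overlap gap property [GS17, RV17, GJW20]. Lemma 3 adapts two ideas from this literature. One is Wein's forbidden sequence of independent sets, each adding a controlled number of new vertices [Wei22]. The other is the positive correlation argument of Huang and Sellke [HS25b], who used it to show that strict local optima of spin glasses are hard to find.

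Greedy procedures are known to reach algorithmic thresholds in other models, such as the continuous random energy model [AM20] and random graph alignment [DGH23]. The expression $\int\sqrt{\xi'}$ already appears in [AM20]. Thresholds of this kind are often proved for Lipschitz or online algorithms through the branching overlap gap property [HS25a]. Our backward deletion step takes its place. The lower bound on the optimum follows Frieze's method of combining a weak second moment bound with concentration [Fri90].

## 2 Preliminaries

The left nodes are $L=[n]$, the right nodes form a set $R$ of size $m$, and $S_i\subseteq R$ is the neighborhood of $i$. We assume $k\le n$. For $J\subseteq L$ write
$$f(J)=|N(J)|,\qquad U(J)=R\setminus N(J),\qquad u(J)=|U(J)|/m .$$
A neighbor of $i\in J$ is *private* in $J$ if no other member of $J$ covers it. Deleting other members cannot decrease the number of private neighbors of $i$. We use the same terms for *families*, meaning multisets of subsets of $R$.

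Greedy repeatedly adds a node with the most uncovered neighbors, breaking ties by index. Its solution after $t$ steps is $\mathcal G_t$, with $\mathcal G_t=L$ for $t>n$. The function $t\mapsto f(\mathcal G_t)$ is concave, and $f(\mathcal G_t)\ge(1-e^{-t/|J|})f(J)$ for every nonempty $J$ [NWF78].

We also use the fixed-set bound of [BCS26, Appendix B]. In the model of Theorem 1, if $W$ is the sum of the $k$ largest degrees, then
$$\mathbb E f(\mathcal G_k)\ge(1-e^{-W/m})\,m. \tag{1}$$

The *total influence* of an algorithm $A$ is $\sum_i\mathbb E|A(\mathcal B)\triangle A(\mathcal B^{(i)})|$, where $\mathcal B^{(i)}$ resamples $S_i$ only.

**Lemma 1.** *Let $k\ge C^2$.*

*(a) An algorithm with total influence at most $k^2/C^2$ is $C$-stable.*

*(b) Let $F$ be an $\mathbb R^n$-valued polynomial in the adjacency matrix, with $\mathbb E\|F\|^2\le Kk$ and degree at most $k/(256K^2C^3)$. Select $i$ if $F_i$ exceeds an independent uniform threshold in $[1/2,1]$, and keep the first $k$ selected nodes. This algorithm is $C$-stable.*

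*(c) Let $n=O(m)$ and $k=\Omega(m)$, and take either bounded left degrees or the ER model with fixed $d$. Then greedy is stable. So is every algorithm that selects each node based on its neighborhood of bounded radius and keeps the first $k$ selected nodes.*

The exact optimum, with ties broken in a fixed order, has total influence at most $4k^2$. Indeed, resampling $i$ changes it only if $i$ belongs to it before or after. By Theorem 1 and part (a), beating greedy therefore requires total influence within a constant factor of that of exhaustive search.

## 3 Optimality of Greedy

### 3.1 Technical Tools

Both tools apply to any independent random sets $S_1,\dots,S_n$.

**Stable peeling.** The first tool decomposes a solution into irredundant layers. It allows a fixed set $P$ of nodes that are never deleted, which we use for nodes of very large degree.

**Lemma 2.** *Let $D\ge q>0$, let $r,M\ge1$ be integers, and fix $P\subseteq L$ such that $\sum_{i\in P}|S_i|\le kD$ always holds. For every $C$-stable $A$ there are algorithms $J_0\supseteq J_1\supseteq\dots\supseteq J_r$, with $J_0=\{i\in A\setminus P:|S_i|\le D\}$, such that:*

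*(a) each member of $J_\ell$ has at least $\ell q$ private neighbors in $J_\ell\cup P$;*

*(b) there are random variables $e_\ell\ge0$ with $\mathbb E\sum_\ell e_\ell\le kD/\sqrt M$ and*
$$f(J_\ell\cup P)-f(J_{\ell+1}\cup P)\le(\ell+2)q\,|J_\ell\setminus J_{\ell+1}|+e_\ell;$$

*(c) each $J_\ell$ is $(C/\kappa)$-stable, where $\kappa=6(2+D/q)^{rM}$.*

*Proof.* Give each left node an independent uniform color in $[M]$. We obtain $J_\ell$ from $J_{\ell-1}$ in $M$ rounds. In round $c$, draw a fresh threshold uniformly from $[\ell q,(\ell+1)q]$. Then simultaneously delete, from the current set $J$, all members of color $c$ whose number of private neighbors in $J\cup P$ is below the threshold.

(a) A survivor had at least $\ell q$ private neighbors when it was examined, and this number never decreases.

(b) A right node that becomes uncovered in a round was either private to a deleted node or covered by two members of $J_0$ of the same color. Let $e_\ell$ count the nodes of the second kind that are lost between $J_\ell$ and $J_{\ell+1}$. A right node with $j$ neighbors in $J_0$ has two of the same color with probability at most $\min(1,j^2/M)\le j/\sqrt M$. Summing over right nodes gives the bound.

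(c) Run the procedure on $\mathcal B$ and $\mathcal B^\delta$ with the same seed, colors and thresholds. Let $Q$ be the set of resampled nodes. Let $J,J'$ be the current sets before some round, and put $\Delta=\mathbb E|J\triangle J'|$. Since $Q$ is independent of $A(\mathcal B)$, we have $\mathbb E|J\cap Q|\le\delta k$.

Call the nodes of $(J\cap J')\setminus Q$ *common*. Over the two runs together, a right node is private to at most one common node. Its status can differ between the runs only if it is covered, in one of them, by a node of $J\triangle J'$, of $J\cap J'\cap Q$, or of $P\cap Q$. So the private counts of the common nodes differ in total by at most $D(\Delta+4\delta k)$ in expectation.

The fresh threshold separates two counts with probability at most their difference divided by $q$. After the round, the expected distance is therefore at most
$$\Delta+\delta k+(D/q)(\Delta+4\delta k).$$
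Thus each of the $rM$ rounds multiplies $\Delta+4\delta k$ by at most $2+D/q$. Initially this quantity is at most $k/C+5\delta k\le6k/C$. ∎

**The ladder bound.** The second tool says that a stable algorithm cannot find families that are hard to complete. For $X\subseteq R$ let $\mu(X)=\sum_i\Pr[S_i=X]$, and extend $\mu$ additively to classes of subsets.

**Lemma 3.** *For all $K\ge1$ and $\gamma\in(0,1/2)$ there is $\Lambda_0$, and for every $p>0$ there is $C_0=C_0(K,\gamma,p)$, such that the following holds.*

*Fix two disjoint classes of subsets of $R$, called light and heavy. Fix a collection of families, called targets. Each target consists of at most $2k$ sets, all light or heavy, of which at least $2\gamma k$ are light. Suppose that for some $\Lambda\ge\Lambda_0$:*

*(L1) $\mu(\mathrm{heavy})\le Kk$ and $\mu(\mathrm{light})\le ke^{K\Lambda}$;*

*(L2) for every family $F$ and every integer $z\in(\gamma k,2\gamma k]$,*
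$$\frac1{z!}\sum_{X_1,\dots,X_z\ \mathrm{light}}\mu(X_1)\cdots\mu(X_z)\,\mathbf 1\{F+X_1+\dots+X_z\text{ is a target}\}\le e^{-\Lambda k}.$$

*Then for every $C_0$-stable algorithm $J$ and every fixed $P\subseteq L$ with $|P|\le k$, the family $(S_i)_{i\in J\cup P}$ is a target with probability less than $p$.*

*Proof.* Suppose the probability is at least $p$, and let $\delta$ witness stability. Put
$$h=\lceil2K\rceil+1,\qquad \rho=(2h+1)/\gamma,\qquad s=\lceil\rho/\delta\rceil .$$
Let $T$ be a power of two in $[hs,2hs]$. Then $\delta T\le4h\rho$, and so $T\le4h\rho k/C_0$.

Let $\mathcal B_0,\mathcal B_1,\dots$ be the stationary chain that resamples each node with probability $\delta$ at each step. We realize it as follows. Each pair $(i,t)$, called a *copy*, carries an independent sample of $S_i$. It is *born* surely if $t=0$, and independently with probability $\delta$ otherwise. For each $i$, the graph $\mathcal B_t$ uses the latest copy of $i$ born by time $t$. Let $I_t$ be the set of copies that represent $J(\mathcal B_t)\cup P$, with one seed used throughout.

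*Step 1: the algorithm moves slowly through targets.* Call step $t$ *good* if $I_{t-1}$ and $I_t$ are targets and $|I_{t-1}\triangle I_t|\le\gamma k$. The resampling operator is positive semidefinite, so both are targets with probability at least $p^2$. Also $\mathbb E|I_0\triangle I_1|\le k/C_0+4\delta k\le5k/C_0$. For large $C_0$, Markov's inequality shows that a step is good with probability at least $p^2/2$. Fix a seed for which this holds.

Let $\psi_t(B)$ be the probability that the first $t$ steps from $B$ are good. The chain is reversible and goodness is symmetric in time. Conditioning on the middle graph gives $\mathbb E\psi_{2t}=\mathbb E\psi_t^2\ge(\mathbb E\psi_t)^2$. Hence the first $T$ steps are all good with probability at least $(p^2/2)^T$.

*Step 2: it builds a ladder.* Set $t_0=0$. Let $V_j$ be the set of light copies in $I_{t_0}\cup\dots\cup I_{t_j}$. Let $t_{j+1}$ be the first time $t>t_j$ at which $I_t$ has more than $\gamma k$ light copies outside $V_j$.

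Each $t_j$ is a stopping time, and $|V_j|\le2kh$ for $j<h$. The probability that $t_j$ is finite and at least $\gamma k$ copies of $V_j$ are still in use at time $t_j+s$ is thus at most $2^{2kh}e^{-\rho\gamma k}\le e^{-k}$.

Suppose none of these $h$ events occurs and the first $T$ steps are good. A target has at least $2\gamma k$ light members, so $t_{j+1}\le t_j+s$, and hence $t_h\le T$. Since steps are small, $Z_j=V_j\setminus V_{j-1}$ has size in $(\gamma k,2\gamma k]$ for $1\le j\le h$. Put $Z_0=V_0$, and let $Y$ be the set of heavy copies in $I_{t_0}\cup\dots\cup I_{t_h}$.

We have found disjoint sets $Y,Z_0,\dots,Z_h$ of copies born by time $T$ with these properties:

- $Y$ is heavy, each $Z_j$ is light, and their total size is at most $2k(h+1)$;
- $|Z_0|\le 2k$, and $|Z_j|\in(\gamma k,2\gamma k]$ for $j\ge1$;
- for each $j\ge1$, the set $Z_j$ completes some subset of $Y\cup Z_0\cup\dots\cup Z_{j-1}$ to a target.

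Call any such tuple a *ladder*.

*Step 3: ladders are rare.* Distinct copies are independent. The expected number of copies born by time $T$ that carry $X$ is $\nu\mu(X)$, where $\nu=1+\delta T\le1+4h\rho$. Sum over $Z_h,\dots,Z_1$ in this order using (L2), and then over $Z_0$ and $Y$ using (L1). The expected number of ladders is at most
$$\Big(2^{2k(h+1)}\,k\,\nu^{k}e^{-\Lambda k}\Big)^h\cdot e^{2K\Lambda k+\nu k}\cdot e^{\nu Kk}
=\exp\big(k\,[(2K-h)\Lambda+O_{K,\gamma}(1)]\big).$$
This is at most $e^{-k}$ if $\Lambda_0$ is large.

Together the three steps give $(p^2/2)^{4h\rho k/C_0}\le(h+1)e^{-k}$. Since $k\ge C_0^2$, this is false for large $C_0$. ∎

### 3.2 Analysis for a Single Level

We now work in the model of Theorem 1. Fix $\eta\le1/100$ with $1/\eta$ an integer, and assume $W\le m/\eta$. Set
$$\bar d=m/k,\qquad q=\eta\bar d,\qquad r=\eta^{-3},\qquad D=\eta^{-3}\bar d,\qquad P=\{i:d_i>D\}.$$
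Since $W<kD$, we have $|P|<k$. Hence $\sum_{i\in P}d_i\le W$ and $|P|\le\eta^2k$.

For $a\in[q,rq]$, run greedy without a budget until no node has marginal gain at least $(1-3\eta)a$. Let $\hat U$ be the set left uncovered, and put $\hat u(a)=|\hat U|/m$.

**Lemma 4.** *For every $p>0$ there is $C=C(\eta,p)$ such that the following holds whenever $k\le m/C$ and $a\in[q,rq]$. Let $J$ be a $C$-stable algorithm whose members always have at least $a$ private neighbors in $J\cup P$. Then*
$$\Pr[\,u(J\cup P)<\hat u(a)-6\eta\,]\le p .$$

*Proof.* Here $o(\cdot)$ refers to $C\to\infty$ with $\eta$ fixed, so that $k,m,\bar d$ and $a$ all tend to infinity. Put $a_1=(1-3\eta)a$, $a_2=(1-2\eta)a$ and $a_3=(1-\eta)a$.

Let $w$ range over the multiples of $1/m$ in $[2\eta,1]$. Call $w$ *reachable* if at least one of the following holds:

(i) $\sum_i\Pr[|S_i\cap U|\ge a_1]\ge m$ for a fixed set $U$ of size $wm$;

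(ii) $\prod_{i:\,d_iw>a_2}(1-d_i/m)\le w+\eta$.

In case (i) greedy makes progress through lucky nodes, and in case (ii) through large ones. The value $w=1$ satisfies (ii). Let $w^*$ be the smallest reachable value.

*Step 1: $\hat u(a)\le w^*+3\eta$ with probability $1-o(1)$.*

Suppose $w^*$ satisfies (i). With probability at least $1-2^me^{-m}$, every set of size $w^*m$ meets some $S_i$ in at least $a_1$ elements. On this event $\hat u(a)<w^*$.

Suppose $w^*$ satisfies (ii). Among the nodes with $d_iw^*>a_2$, take a minimal set $I$ with $\prod_{i\in I}(1-d_i/m)\le w^*+\eta$. By minimality, $|I|\le1+m\log(1/\eta)/a_2$. The events that different right nodes are missed by $I$ are pairwise negatively correlated. So $u(I)\le w^*+2\eta$ with probability $1-o(1)$, by Chebyshev's inequality.

Fix $i\in I$. If greedy selects $i$, then $S_i\cap\hat U=\emptyset$. Otherwise $|S_i\cap\hat U|<a_1$, and $\hat U$ equals the set left by the same run on the graph without $i$. That set is independent of $S_i$. If its size is at least $w^*m$, the Chernoff bound shows that it meets $S_i$ in fewer than $a_1$ elements with probability at most $e^{-\eta^2a/4}$. Therefore
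$$\mathbb E\Big[\mathbf 1\{\hat u(a)\ge w^*\}\sum_{i\in I}|S_i\cap\hat U|\Big]\le|I|\,a\,e^{-\eta^2a/4}=o(m).$$
Since $|\hat U|\le|U(I)|+\sum_{i\in I}|S_i\cap\hat U|$, Step 1 follows.

If $w^*$ is the smallest allowed value, then $w^*\le3\eta$ and the lemma follows from Step 1. Otherwise $w=w^*-1/m\ge2\eta$ is not reachable, and the next step completes the proof.

*Step 2: $u(J\cup P)>w-\eta$ with probability $1-o(1)$.*

Call a set *heavy* if its size exceeds $a_2/w$, and *light* if its size lies in $[a,a_2/w]$. Since $a_2/w\le D$, light sets have size at most $D$ and all nodes of $P$ are heavy. Every member of $J$ is light or heavy.

Put $\gamma=\eta^4/2$. A *target* is a family of at most $2k$ light or heavy sets such that at least $2\gamma k$ members are light, each light member has at least $a$ private elements, and at most $(w-\eta)m$ elements are uncovered.

Because (ii) fails, Chebyshev's inequality shows that with probability $1-o(1)$ the heavy nodes together leave at least $wm$ elements uncovered. If in addition $u(J\cup P)\le w-\eta$, then $J$ has at least $\eta m/D=2\gamma k$ light members, so $J\cup P$ is a target. It remains to check the hypotheses of Lemma 3.

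For (L2), suppose that $F+X_1+\dots+X_z$ is a target. Since $zD\le\eta m$, we have $|U(F)|\le wm$. Fix a set $U\supseteq U(F)$ of size $wm$. Each $X_j$ meets $U$ in at least $a$ elements.

For a light node $i$, the variable $Y_i=|S_i\cap U|$ is hypergeometric with mean $d_iw\le a_2$. For an integer $j\ge a_3$ in its support, put $y=j(d_i+|U|-j)\ge0$. Then
$$\frac{\Pr[Y_i=j+1]}{\Pr[Y_i=j]}\le\frac{(d_i-j)(|U|-j)}{j\,(m-d_i-|U|+j)}=\frac{d_i|U|-y}{jm-y}\le\frac{d_iw}{j}\le1-\eta .$$
It follows that $\Pr[Y_i\ge a]\le e^{1-\eta^2a}\Pr[Y_i\ge a_1]$. Because (i) fails and $a\ge\eta\bar d$, we get
$$\sum_{i\text{ light}}\Pr[Y_i\ge a]\le m\,e^{1-\eta^3\bar d}.$$
For large $\bar d$, the sum in (L2) is thus at most
$$\big(e^2\gamma^{-1}\bar d\,e^{-\eta^3\bar d}\big)^z\le e^{-\Lambda k},\qquad\text{where }\Lambda=\gamma\eta^3\bar d/2 .$$

For (L1), the failure of (ii) bounds the number of heavy nodes by $m\log(1/\eta)/a_2=O_\eta(k)$. For a light node, consider its first $\lceil a\rceil$ neighbors in random order. This gives $\Pr[Y_i\ge a]\ge(w-a/m)^{a+1}\ge\eta^{a+1}$. The failure of (i) then bounds the number of light nodes by $m\eta^{-a-1}\le ke^{O_\eta(\Lambda)}$.

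So $K$ and $\gamma$ depend only on $\eta$, while $\Lambda\to\infty$, and Lemma 3 applies. ∎

### 3.3 Putting Everything Together

*Proof of Theorem 1.* We first show that, for $\eta$ as above and $C$ large in terms of $\eta$,
$$\mathbb Ef(A)\le\mathbb Ef(\mathcal G_k)+15\eta m. \tag{2}$$
If $W>m/\eta$, this follows from (1). Otherwise apply Lemma 2 with the parameters of Section 3.2 and $M=\eta^{-8}$, so that $\mathbb E\sum_\ell e_\ell\le\eta m$. Note that $\kappa$ depends only on $\eta$.

Write $F_\ell=f(J_\ell\cup P)$. By Lemma 4 with $p=\eta/r$, with probability at least $1-\eta$,
$$F_\ell\le(1-\hat u(\ell q))\,m+6\eta m\qquad\text{for all }1\le\ell\le r. \tag{3}$$
Assume (3), and put $t_\ell=\lceil\eta k\rceil+|J_\ell|$. We prove by downward induction on $\ell$ that
$$f(\mathcal G_{t_\ell})\ge(1-3\eta)F_\ell-6\eta m-2q|J_\ell|-\sum_{j\ge\ell}e_j. \tag{4}$$

For $\ell=r$, private neighborhoods are disjoint, so $|J_r|\le m/(rq)=\eta^2k$. Hence $|J_r\cup P|\le2\eta^2k$, and $f(\mathcal G_{t_r})\ge(1-e^{-1/(2\eta)})F_r\ge(1-2\eta)F_r$.

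For $\ell<r$, consider the $|J_\ell\setminus J_{\ell+1}|$ greedy steps between $t_{\ell+1}$ and $t_\ell$. If each gains at least $(1-3\eta)\ell q$, then (4) follows from Lemma 2(b) and the induction hypothesis. Otherwise $\ell\ge1$, and by step $t_\ell$ greedy has covered at least $(1-\hat u(\ell q))m$ nodes. Then (4) follows from (3).

Now take $\ell=0$. We have $F_0\ge f(A)$ and $2q|J_0|\le2\eta m$. By concavity, $f(\mathcal G_{t_0})\le f(\mathcal G_k)+2\eta m$. Taking expectations, and charging $\eta m$ for the failure of (3), gives (2).

Finally, assume $\varepsilon<1$ and choose $\eta\le\varepsilon^2/100$. If $W\le\varepsilon m/2$, then (1) gives $\mathbb Ef(\mathcal G_k)\ge(1-\varepsilon/4)W$, and the theorem holds because $f(A)\le W$. Otherwise (1) gives $\mathbb Ef(\mathcal G_k)\ge\varepsilon m/4$, and the theorem follows from (2). ∎

## 4 Limitation of Greedy and of All Stable Algorithms

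In this section we fix $\alpha$ and $\bar\beta$, then choose $\eta$ small, then choose $b$ large, and finally let $m\to\infty$. Constants in $O(\cdot)$ depend only on $\alpha$ and $\bar\beta$ unless a subscript says otherwise. We prove each part of Theorem 2 with error $O(\eta\sqrt\beta)$. For large $b$ we have $1/d=\beta/\log b\le\eta\sqrt\beta$.

The function $g_\beta(u)$ is continuous and nondecreasing in $u$. Both $g_\beta(u)$ and $\mathsf O_\beta(\alpha)$ are concave in $\beta$, because $H$ and $\mathrm{KL}$ are convex. The bound $H(x\|u)\ge(x-u)^2/(2x)$ and Pinsker's inequality give
$$u\le g_\beta(u)\le u+O(\sqrt\beta),\qquad 1-e^{-\alpha}\le\mathsf O_\beta(\alpha)\le1-e^{-\alpha}+\sqrt{\alpha\beta/2}. \tag{5}$$
By concavity and (5), multiplying $\beta$ by a factor in $[1-2\eta,1+2\eta]$ changes $g_\beta$ and $\mathsf O_\beta$ by $O(\eta\sqrt\beta)$. We use this throughout. From (5) we also get $e^{-t}-O(\sqrt\beta)\le\bar u(t)\le e^{-t}$.

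### 4.1 The Value of Opt

Let $\tau(v)=\Pr[f([k])\ge v]$. In the regular model, and in this subsection only, each left node draws its $d$ neighbors with replacement. This can be coupled with the original model so that $O_{d,b}(1)$ nodes differ in expectation.

Let $\mathcal I(y)$ be the infimum of $\mathrm{KL}(\pi\|\mathrm{Poi}(\alpha))$ over all $\pi$ with $1-\pi_0\ge y$, and with mean $\alpha$ in the regular model. For $y'<y$,
$$\limsup_{m}\tfrac1m\log\tau(ym)\le-\mathcal I(y)\le\liminf_{m}\tfrac1m\log\tau(y'm). \tag{6}$$
In the ER model this is the usual binomial estimate. In the regular model it is the large deviation principle for the number of empty urns [BGL02, DNW04].

**Lemma 5.** *With high probability, the optimum equals $(\mathsf O_\beta(\alpha)\pm O(\eta\sqrt\beta))\,m$.*

*Proof.* For large $b$, both $\frac km\log\frac nk$ and $\frac km\log\frac{en}k$ have limits strictly between $(1-\eta)\alpha\beta$ and $(1+\eta)\alpha\beta$. By (6) and a union bound, the optimum is at most $(\mathsf O_{(1+\eta)\beta}(\alpha)+o(1))m$ with high probability.

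For the lower bound put $v_0=(\mathsf O_{(1-\eta)\beta}(\alpha)-\eta\sqrt\beta)\,m$. By (6), $\tau(v_0)\ge(k/n)^k$. Let $s=\sqrt{km}$ and $h=\lceil(\log b)^{1/3}\rceil$. By telescoping, some $v\in\{v_0-2js:0\le j<h\}$ satisfies
$$\tau(v-2s)/\tau(v)\le(n/k)^{k/h}=e^{O(kh^2)}. \tag{7}$$

*A regular event.* The *type* of $[k]$ is the multiset of the degrees of the right nodes into $[k]$, with edges counted with multiplicity. It determines $f([k])$. There are $e^{o(m)}$ types with at most $m^{3/2}$ edges, and the others have total probability $e^{-\omega(m)}$. So some type with $f([k])\ge v$ has probability at least $e^{-o(m)}\tau(v)$.

Condition on any right degree sequence of this type, and fix $J\subseteq[k]$. The indicators that the right nodes are covered by $J$ are independent in the ER model. In the regular model they are increasing functions of disjoint parts of a sample without replacement, so they are negatively associated. In both cases Hoeffding's bound applies. Thus $f(J)$ is within $s$ of its conditional mean, except with probability $2e^{-2k}$. This mean depends only on the type and on $j=|J|$; call it $y_j$.

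Let $E$ be the event that $f([k])\ge v$ and $|f(J)-y_{|J|}|\le s$ for all $J\subseteq[k]$. A union bound over $J$ gives
$$\Pr[E]\ge e^{-o(m)}\tau(v)\ge e^{-o(m)}(k/n)^k. \tag{8}$$

Finner's inequality [Fin92] states that if events $E_1,E_2,\dots$ are determined by independent variables, each used by at most $c$ of the events, then $\Pr[\bigcap_i E_i]\le\prod_i\Pr[E_i]^{1/c}$. Apply it to the events $\{f(J)\ge y_j-s\}$ with $|J|=j$. This gives
$$\Pr[f([j])\ge y_j-s]\ge\Pr[E]^{j/k}. \tag{9}$$

*The second moment.* Let $Z$ count the $k$-subsets of $L$ that satisfy $E$. Take two $k$-subsets with $j$ nodes in common, and condition on neighborhoods for the first one that satisfy $E$. The common nodes then cover some number $y\le y_j+s$ of right nodes. So the second subset satisfies $E$ with probability at most $\theta=\Pr[f([k])\ge v\mid f([j])=y]$.

By the symmetry of $R$, we have $\Pr[f([k])\ge v-2s\mid f([j])=y']\ge\theta$ for every $y'\ge y_j-s$. With (9), this gives $\theta\le\tau(v-2s)\Pr[E]^{-j/k}$. Two random $k$-subsets share $j$ nodes with probability at most $\binom kj(k/n)^j$. Using (7) and (8),
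$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\sum_{j=0}^k\binom kj\Big(\frac kn\Big)^j\Pr[E]^{-j/k}\,\frac{\tau(v-2s)}{\Pr[E]}\le2^ke^{o(m)}\,\frac{\tau(v-2s)}{\tau(v)}=e^{O(kh^2)}.$$
Hence the optimum $\mathrm{OPT}$ is at least $v$ with probability at least $e^{-O(kh^2)}$.

*Concentration.* Changing one draw, or one edge indicator, changes $\mathrm{OPT}$ by at most one. The event $\mathrm{OPT}\ge v$ is certified by at most $m$ of these variables. Talagrand's inequality [AS16, Theorem 7.7.1] gives
$$\Pr[\mathrm{OPT}\le v-t\sqrt m]\cdot\Pr[\mathrm{OPT}\ge v]\le e^{-t^2/4}.$$
Take $t$ to be a large multiple of $h\sqrt k$. Then $\mathrm{OPT}\ge v_0-O(hs)$ with high probability. Finally $hs/m=O(\sqrt\beta\,(\log b)^{-1/6})$, which is at most $\eta\sqrt\beta$ for large $b$. ∎

### 4.2 Lower Bound for Greedy

A union bound over partial solutions handles all phases of greedy at once.

**Lemma 6.** *With high probability, $u(\mathcal G_k)\le\bar u(\alpha)+O(\eta\sqrt\beta)$.*

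*Proof.* Write $g^-=g_{(1-\eta)\beta}$. For each integer $a$ with $1\le a\le d\,g^-(1)$, let $u_a$ be the least $u$ with $d\,g^-(u)\ge a$. Then $0<u_a\le a/d$ and $dH(a/d\,\|\,u_a)\le(1-\eta)\log b$.

The inequality of Zubkov and Serov [ZS13] states that for integers $a\in[du,d]$,
$$\Pr[\mathrm{Bin}(d,u)\ge a]\ge1-\Phi\big(\sqrt{2dH(a/d\,\|\,u)}\big),$$
where $\Phi$ is the standard normal distribution function. Passing to the limit gives the same bound for $\mathrm{Poi}(du)$ and all integers $a\ge du$, with the ER version of $H$.

So for large $b$ and $m$, a left node has at least $a$ neighbors in a given set of size at least $u_am$ with probability at least $b^{-1+\eta/2}$. Consider the sets $J$ with $|J|\le k$ and $u(J)\ge u_a$ for which no node has marginal gain at least $a$. Their expected number is at most
$$(en/k)^k\exp\big(-(n-k)\,b^{-1+\eta/2}\big)\le\exp\Big(\frac md\Big[\alpha\log\frac{eb}\alpha-\frac{b^{\eta/2}}2+o(1)\Big]\Big)\to0 .$$
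Thus, with high probability, the greedy step from each $\mathcal G_j$ with $j\le k$ gains at least $d\,g^-(u(\mathcal G_j))-1$.

Let $w(t)$ interpolate linearly between the values $w(jd/m)=u(\mathcal G_j)$. Then $w'\le-g_\beta(w)+O(\eta\sqrt\beta)$ almost everywhere on $[0,\alpha]$. Whenever $w>\bar u$, monotonicity of $g_\beta$ gives $(w-\bar u)'\le O(\eta\sqrt\beta)$. Since $w(0)=\bar u(0)$, the lemma follows. ∎

### 4.3 Upper Bound for Stable Algorithms

Put $\zeta=\eta^2$. We need a version of Lemma 4 that is accurate on the scale $\sqrt\beta$.

**Lemma 7.** *Let $u\in[\zeta,e^{-\zeta}]$, and let $a\ge du$ be an integer with $H(a/d\,\|\,u)\ge(1+2\eta)\beta$. In the regular model assume $a\le d$. A stable algorithm has probability $o(1)$ of outputting an $a$-irredundant set $J$ with $|J|\ge\zeta m/d$ and $u(J)\le u$.*

*Proof.* We apply Lemma 3 with all sets light, and with the families in the statement as targets. We choose $\gamma\le\zeta/(2\alpha)$ below, depending only on $\alpha,\bar\beta$ and $\eta$.

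Fix a family $F$ and an integer $z\in(\gamma k,2\gamma k]$, and add $z$ independent random sets to $F$. Put $\lambda=zd/m\le2\gamma\alpha$. Choose $x\in(u,a/d)$ with $H(x\|u)=(1+\eta)\beta$.

Let $c_v$ be the number of new sets that contain $v$, and let $N_j$ be the number of $v\in U(F)$ with $c_v=j$. If the result is a target, then
$$N_0\le um\qquad\text{and}\qquad N_1\ge az\ge x\lambda m. \tag{10}$$

Put $t=(1-x)/(1-u)$ in the regular model and $t=1$ in the ER model. Put $y=\lambda(x/u-t)$. Then $0\le y\le\lambda(x-u)/(u(1-u))$, and $(x-u)^2=O(\beta)$ by (5). So we can choose $\gamma$ small enough that $y\le1/2$ and $uy^2\le\eta\lambda\beta/2$. Give each right node the weight
$$W_v=\begin{cases}1-y&\text{if }v\in U(F)\text{ and }c_v=0,\\ x/u&\text{if }v\in U(F)\text{ and }c_v=1,\\ t^{c_v}&\text{otherwise.}\end{cases}$$
If $c_v\sim\mathrm{Poi}(\lambda)$, the choice of $y$ gives $\mathbb EW_v=e^{\lambda(t-1)}$, whether or not $v\in U(F)$.

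In the ER model the $c_v$ are independent binomials, and $\mathbb EW_v=1+O_d(1/m)$. In the regular model the $c_v$ are the loads of $zd$ independent draws, conditioned on no repetition inside a set. That event has probability $\Omega_d(1)$. The unconditioned loads are independent $\mathrm{Poi}(\lambda)$ variables conditioned on $\sum_vc_v=\lambda m$, an event of probability $e^{-o(m)}$. At the cost of a factor $e^{o(m)}$, we may therefore take the $c_v$ to be independent Poisson variables and add $\sum_vc_v=\lambda m$ to (10).

Since $x/(ut)\ge1\ge1-y$, the event implies, in both models,
$$\prod_vW_v\ge t^{\lambda m}\Big(\frac x{ut}\Big)^{x\lambda m}(1-y)^{um}.$$
Apply Markov's inequality and $-\log(1-y)\le y+y^2$. The probability of obtaining a target is at most $e^{m\chi+o(m)}$, where
$$\chi=\lambda\Big[t-1+x-ut-(1-x)\log t-x\log\frac xu\Big]+uy^2=-\lambda H(x\|u)+uy^2\le-\Big(1+\frac\eta2\Big)\lambda\beta .$$

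We have $m\lambda\beta=z\log b$. For large $b$, the sum in (L2) is thus at most
$$e^{o(m)}\,(en/z)^z\,b^{-(1+\eta/2)z}\le b^{-\eta z/4}\le e^{-\Lambda k},\qquad\text{where }\Lambda=\tfrac14\gamma\eta\log b .$$
Condition (L1) holds with $K=8/(\gamma\eta)$, because $n\le kb^2$. Since $\Lambda\ge\Lambda_0(K,\gamma)$ for large $b$, Lemma 3 applies with every fixed $p>0$. ∎

**Lemma 8.** *If $A$ is stable, then with high probability $u(A)\ge\bar u(\alpha)-O(\eta\sqrt\beta)$.*

*Proof.* Fix $p>0$. Apply Lemma 2 with $P=\emptyset$, $q=1$, an integer $D$, and $r=D+1$, so that $J_r=\emptyset$. Choose $D$, and then $M$, as large constants independent of $m$. By Markov's inequality we can ensure that, with probability at least $1-p$,
$$f(A)-f(J_0)+\sum_\ell e_\ell\le\eta\sqrt\beta\,m. \tag{11}$$
Each $J_\ell$ is stable and $\ell$-irredundant. For each $\ell$, apply Lemma 7 with $a=\ell$ and the largest admissible $u$, if there is one. We assume (11) and that none of these finitely many bad events occurs. This has probability at least $1-p-o(1)$.

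Let $w(t)$ interpolate linearly between the values $w(|J_\ell|d/m)=u(J_\ell)$, and extend it as a constant up to $t=\alpha$. Consider a time $t\ge\zeta$ on the segment from $J_{\ell+1}$ to $J_\ell$, with $w(t)\in[\zeta,e^{-\zeta}]$. Then $|J_\ell|\ge\zeta m/d$ and $u(J_\ell)\le w(t)$. Our assumption therefore forces $\ell/d\le g_{(1+2\eta)\beta}(w(t))$. By Lemma 2(b), at such times
$$-w'(t)\le g_\beta(w(t))+O(\eta\sqrt\beta)+e(t), \tag{12}$$
where $e(t)\ge0$ and $\int e(t)\,dt\le\sum_\ell e_\ell/m\le\eta\sqrt\beta$.

Next we bound $w(\zeta)$. By submodularity, a random set of a given size between $J_{\ell+1}$ and $J_\ell$ has expected coverage at least the linear interpolation. So $(1-w(\zeta))m$ is at most the optimum for budget $\lceil\zeta m/d\rceil$. By the union bound in Lemma 5 and by (5), with high probability
$$1-w(\zeta)\le\mathsf O_{2\beta}(\zeta)+o(1)\le1-e^{-\zeta}+2\eta\sqrt\beta .$$
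Hence $w(\zeta)\ge\bar u(\zeta)-2\eta\sqrt\beta$.

Put $\tilde w=\max(w,\zeta)$. Suppose $t\ge\zeta$ and $\tilde w(t)<\bar u(t)$, so that $w(t)<e^{-\zeta}$. Then either $\tilde w$ is constant from $t$ on, or (12) applies. In both cases $(\bar u-\tilde w)'\le O(\eta\sqrt\beta)+e(t)$. Integrating gives
$$\tilde w(\alpha)\ge\bar u(\alpha)-O(\eta\sqrt\beta).$$
If $\tilde w(\alpha)\ne w(\alpha)$, this inequality gives $\zeta\ge e^{-\alpha}-O(\sqrt\beta)$. For small $\eta$ this forces $\beta=\Omega(1)$, so that $\zeta=O(\eta\sqrt\beta)$. In either case $w(\alpha)\ge\bar u(\alpha)-O(\eta\sqrt\beta)$.

Now $w(\alpha)=u(J_0)$, and (11) transfers the bound to $u(A)$. Since $p$ was arbitrary, the lemma follows. ∎

### 4.4 Putting Everything Together

*Proof of Theorem 2.* Choose $\eta$ small in terms of $\alpha,\bar\beta,\varepsilon$. Part 1 is Lemma 5, and part 3 is Lemma 8. Greedy is stable by Lemma 1(c), so part 2 follows from Lemmas 6 and 8. ∎

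*Proof of Corollary 1.* Here $\alpha=\beta=1$. The point mass at $1$ has mean $1$ and divergence $1$ from $\mathrm{Poi}(1)$, so $\mathsf O_1(1)=1$. Each column below has $H(x\|u)>1$, and hence $g_1(u)<x$.

| $u$ | 0.075 | 0.10 | 0.15 | 0.20 | 0.25 | 0.30 |
|---|---|---|---|---|---|---|
| $x$ | 0.64 | 0.70 | 0.79 | 0.86 | 0.92 | 0.97 |
| $H$ (rounded) | 1.03 | 1.03 | 1.02 | 1.01 | 1.02 | 1.04 |

Since $g_1$ is nondecreasing and at most $1$, the time at which $\bar u$ reaches $0.05$ is
$$\int_{0.05}^1\frac{du}{g_1(u)}\ge\frac{0.025}{0.64}+\frac{0.025}{0.70}+\frac{0.05}{0.79}+\frac{0.05}{0.86}+\frac{0.05}{0.92}+\frac{0.05}{0.97}+0.7>1.002 .$$
So $\mathsf G_1(1)<0.95$, and Theorem 2 gives the claim. ∎

*Proof of Corollary 2.* Here $\beta=(\log d)/d\to0$. Let $V(u)=u(1-u)$ in the regular model and $V(u)=u$ in the ER model. Taylor expansion gives $g_\beta(u)=u+\sqrt{2\beta V(u)}+o(\sqrt\beta)$, locally uniformly on $(0,1)$.

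We have $(e^t\bar u)'=-e^t(g_\beta(\bar u)-\bar u)$ and $e^{2t}V(e^{-t})=\xi'(t)$. By (5) and dominated convergence,
$$\mathsf G_\beta(\alpha)=1-e^{-\alpha}+\sqrt{2\beta}\;e^{-\alpha}\int_0^\alpha\sqrt{\xi'(t)}\,dt+o(\sqrt\beta).$$

Let $X\sim\mathrm{Poi}(\alpha)$. The least divergence subject to given means of $\mathbf 1\{X\ge1\}$ and $X$ is the Cramér rate function of this pair. That function is smooth near the true means, where its Hessian is the inverse covariance matrix. Hence $\mathcal I(1-e^{-\alpha}+x)\sim x^2/(2\sigma^2)$ as $x\downarrow0$.

In the ER model, $\sigma^2=e^{-\alpha}(1-e^{-\alpha})$. In the regular model, the constraint on the mean subtracts $\mathrm{Cov}(\mathbf 1\{X\ge1\},X)^2/\mathrm{Var}X=\alpha e^{-2\alpha}$. In both cases $\sigma^2=e^{-2\alpha}\xi(\alpha)$, so
$$\mathsf O_\beta(\alpha)=1-e^{-\alpha}+\sqrt{2\beta}\;e^{-\alpha}\sqrt{\alpha\,\xi(\alpha)}+o(\sqrt\beta).$$
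Divide the two expansions and apply Theorem 2. Since $\xi(0)=0$ and $\xi'$ is not constant, Cauchy–Schwarz gives $c(\alpha)>0$. ∎

## Appendix A: Omitted Proof of Section 2

*Proof of Lemma 1.* (a) Take $\delta=C/k$, and pass from $\mathcal B$ to $\mathcal B^\delta$ one node at a time. Every intermediate graph has the law of $\mathcal B$. So the expected distance is at most $\delta$ times the total influence.

(b) Put $F'=F(\mathcal B^\delta)$. Each monomial depends on at most $\deg F$ left nodes, so the Efron–Stein decomposition gives $\mathbb E\|F-F'\|^2\le2\delta Kk\deg F$.

Node $i$ is selected in exactly one run with probability at most $2|F_i-F_i'|$, and only if $\max(F_i,F_i')\ge1/2$. The expected number of nodes with this last property is at most $8Kk$. Keeping the first $k$ selected nodes at most doubles the distance. By Cauchy–Schwarz, the expected distance is at most $16Kk\sqrt{\delta\deg F}$. For $\delta=C/k$ this is at most $k/C$.

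(c) By (a), it suffices to show that resampling one node changes the output by $O(1)$ in expectation. For local algorithms this holds because balls of bounded radius have bounded expected size.

For greedy we count paths of influence, as in [NO08]. We use the description of greedy from [BCS26]. For $p=m,m-1,\dots,0$, scan the nodes in order, and accept each unaccepted node whose marginal gain is at least $p$. Then $\mathcal G_k$ consists of the first $k$ accepted nodes.

Run this to the end with and without node $i$. Call a node *affected* if it is $i$ or if it is accepted in different phases in the two runs. Unaffected nodes keep their relative order. So the two outputs differ in at most twice the number of affected nodes.

Assign to each affected node the earliest time at which either run accepts it. If $y\neq i$ is affected, then at that time its marginal gain differs between the runs. So $y$ shares a neighbor with an affected node of earlier time. Iterating gives a path of distinct nodes $i,x_1,\dots,x_\ell=y$ with increasing times, in which consecutive nodes share a neighbor.

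Condition on $S_i$ and put $s=|S_i|$. Node $i$ is accepted in a phase $p\le s$, so $x_1,\dots,x_\ell$ splits into at most $s+1$ increasing runs. There are at most $(n(s+1))^\ell/\ell!$ such sequences.

Let $d$ be the degree bound or the ER parameter. For every fixed $X\subseteq R$ and every node $x$,
$$\mathbb E\big[\,|S_x|\,\mathbf 1\{S_x\cap X\ne\emptyset\}\big]\le|X|\,d(d+1)/m .$$
So a given sequence forms a path with probability at most $s\,(d(d+1)/m)^\ell$. The expected number of affected nodes is therefore at most
$$1+\mathbb E\big[\,s\exp\big((s+1)\,d(d+1)\,n/m\big)\big]=O(1).$$
Resampling a node is a deletion followed by an insertion, so the claim follows. ∎
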